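\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Schur--Horn map]{The Schur--Horn map of a finite von Neumann algebra: Continuous solution of the Arveson--Kadison problem and contractibility of the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L51; 46L10; 54C65}
\keywords{majorisation; spectral scales; extreme points; Schur--Horn theorem; continuous selections; finite von Neumann algebras}

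\begin{abstract}
Let $E$ be the trace-preserving conditional expectation from a finite von Neumann algebra $\cM$ with separable predual onto a subalgebra $\cN$ into which no corner of $\cM$ embeds in the sense of Popa, for instance a masa in a II$_1$ factor. We show that whenever an integrable self-adjoint $x$ affiliated with $\cN$ is majorised by $y$, an operator with expectation $x$ and spectral scale $y$ can be chosen continuously in $(x,y)$, and that every continuous choice on a closed set of parameters extends. The set of solutions is either a point or homeomorphic to $\ell_2$. This adds a strong form of Atiyah's connectedness theorem to the Schur--Horn theorem for II$_1$ factors. The proof rests on an approximation principle which characterises these inclusions. We obtain the same results for singular values.
\end{abstract}

\maketitle

\section{Introduction}

Extending Kadison's carpenter problem \cite{Kadison}, Arveson and Kadison \cite{AK} posed the following question.
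\begin{quote}
Let $\cA$ be a masa in a II$_1$ factor $\cM$, and let a self-adjoint $x\in\cA$ be majorised by a self-adjoint $y\in\cM$. Is $x$ the conditional expectation of an operator equimeasurable with $y$?
\end{quote}
For matrices, the answer is the Schur--Horn theorem \cite{Schur,Horn}. That theorem is one half of Atiyah's convexity theorem \cite{Atiyah} for a unitary orbit. The other half says that the Hermitian matrices with given eigenvalues and given diagonal form a connected set. For projections with constant diagonal, such connectedness is the content of the frame homotopy theorem \cite{CMS}.

In II$_1$ factors, Argerami and Massey \cite{AM} solved the problem approximately. Exact solutions were found for certain masas in \cite{DFHS}, for operators with finite spectrum in \cite{BR}, and in general by Ravichandran \cite{Ravi}. These are existence theorems. To our knowledge, it was not known whether the set of solutions is connected, or whether a solution can be found that depends continuously on the data. The purpose of this paper is to settle both questions. We determine the set of solutions up to homeomorphism, and we do so for integrable operators and for a much larger class of subalgebras.

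Let $\cM$ be a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. Let $\cN$ be a unital von Neumann subalgebra, and let $E:L_1(\cM)\to L_1(\cN)$ be the trace-preserving conditional expectation. We write $\lambda(z)$ for the spectral scale of $z\in L_1(\cM)_h$ and $\cD$ for the cone of decreasing functions in $L_1(0,1)$. For $y\in\cD$, put
$$\Omega(y)=\{z\in L_1(\cM)_h:\lambda(z)\prec y\},\qquad \cO(y)=\{z\in L_1(\cM)_h:\lambda(z)=y\}.$$
Dauitbek, Huang and Sukochev \cite{DHS}, extending a theorem of Ryff \cite{Ryff}, determined the extreme points of $\Omega(y)$. When $\cM$ is atomless, they are the elements of $\cO(y)$. Thus the Schur--Horn problem asks how the extreme points of $\Omega(y)$ are distributed among the fibres of $E$. Put
$$\cS=\{(x,y)\in L_1(\cN)_h\times\cD:\lambda(x)\prec y\},$$
and, for $(x,y)\in\cS$,
$$C(x,y)=\{z\in\Omega(y):Ez=x\},\qquad F(x,y)=\{z\in\cO(y):Ez=x\}.$$
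The set $C(x,y)$ is convex and contains $x$. The set $F(x,y)$ is the fibre over $(x,y)$ of the \emph{Schur--Horn map}
$$\Pi:L_1(\cM)_h\to\cS,\qquad \Pi(z)=(Ez,\lambda(z)).$$
Unless otherwise stated, all these sets carry the $L_1$-norm topology. On bounded subsets of $\cM$, this is the strong operator topology.

We say that $\cM$ is \emph{diffuse over} $\cN$ if no corner of $\cM$ embeds into $\cN$ inside $\cM$ in the sense of Popa \cite{Popa} (see Section~\ref{prelim}). This holds, for example, in each of the following cases:
\begin{itemize}
\item $\cM$ is of type II$_1$ and $\cN$ is of type I, in particular abelian;
\item $\cN$ is an irreducible subfactor of infinite index in a II$_1$ factor $\cM$;
\item $\cM=\cN\rtimes\Gamma$ with $\Gamma$ infinite, or $\cM=\cN\bar\otimes\mathcal Q$ with $\mathcal Q$ atomless.
\end{itemize}
Our main result is the following.

\begin{thm}\label{main}
Assume that $\cM$ is diffuse over $\cN$.
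\begin{enumerate}[{\rm (1)}]
\item Let $X$ be a separable metric space, let $X_0\subset X$ be closed, possibly empty, and let $\pi:X\to\cS$ be continuous. Every continuous map $z:X_0\to L_1(\cM)_h$ with $\Pi\circ z=\pi$ on $X_0$ has a continuous extension to $X$ with $\Pi\circ z=\pi$ on $X$.
\item The map $\Pi$ is surjective and open, and it has a continuous right inverse.
\item Let $(x,y)\in\cS$. If $\lambda(x)=y$, then $F(x,y)=\{x\}$. Otherwise, $F(x,y)$ is homeomorphic to $\ell_2$. In particular, every fibre of $\Pi$ is contractible.
\end{enumerate}
\end{thm}

For masas in II$_1$ factors and bounded $y$, surjectivity is Ravichandran's theorem, which we do not use. Assertion (3) has no counterpart for matrices, where a generic fibre is a closed manifold of positive dimension. Taking $x=a$ and $y=1_{(0,\tau(a))}$, we obtain a continuous solution of the carpenter problem.

\begin{cor}
Let $\cA$ be a masa in a II$_1$ factor $\cM$ with separable predual. There is a strongly continuous map $p$ from the positive contractions of $\cA$ to the projections of $\cM$ such that $E_\cA(p(a))=a$ for all $a$. If $a$ is not a projection, then the projections with expectation $a$ form a space homeomorphic to $\ell_2$.
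\end{cor}

We deduce Theorem~\ref{main} from an approximation principle, which holds exactly for the inclusions under consideration. Fix a $\|\cdot\|_2$-dense sequence $(a_k)_{k\ge1}$ in the unit ball of $\cM$ and put
$$\rho(z)=\sum_{k\ge1}2^{-k}|\tau(a_kz)|\le\|z\|_1 .$$
The norm $\rho$ induces the weak topology on each $\Omega(y)$.

\begin{thm}\label{hprinciple}
The following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $\cM$ is diffuse over $\cN$.
\item $F(x,y)$ is weakly dense in $C(x,y)$ for every $(x,y)\in\cS$.
\item Let $X,X_0,\pi$ be as in Theorem~\ref{main}, and let $\varepsilon:X\to(0,\infty)$ and $z_0:X\to L_1(\cM)_h$ be continuous. Suppose that $z_0(t)\in C(\pi(t))$ for $t\in X$ and $z_0(t)\in F(\pi(t))$ for $t\in X_0$. Then there is a continuous map $z:X\to L_1(\cM)_h$, equal to $z_0$ on $X_0$, such that
$$z(t)\in F(\pi(t)),\qquad \rho(z(t)-z_0(t))<\varepsilon(t),\qquad t\in X.$$
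\end{enumerate}
\end{thm}

\begin{rmk}
Some hypothesis is needed even for surjectivity. If $\cN\subset\cM$ is a subfactor of finite index, then $E(e)\ge[\cM:\cN]^{-1}e$ for every projection $e$ \cite{PP}. Hence a small positive scalar is not the expectation of a projection. In particular, for irreducible subfactors the conclusions of Theorem~\ref{main} hold if and only if the index is infinite.
\end{rmk}

The analogue of the Schur--Horn theorem for the singular value function $\mu$ is Thompson's theorem, proved for masas in II$_1$ factors by Kennedy and Skoufranis \cite{KS}. Our method applies to it as well.

\begin{thm}\label{thompson}
Assume that $\cM$ is diffuse over $\cN$. Then the conclusions of Theorem~\ref{main}, with $\mu$ in place of $\lambda$, hold for the map
$$L_1(\cM)\to\{(x,y)\in L_1(\cN)\times\cD:\ y\ge0,\ \mu(x)\prec\prec y\},\qquad z\mapsto(Ez,\mu(z)).$$
In particular, for every non-unitary contraction $x\in\cN$, the unitaries $u\in\cM$ with $Eu=x$ form a space homeomorphic to $\ell_2$.
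\end{thm}

For $\cN=\mathbb C$ and $y=1$, the extension property of the map $u\mapsto\tau(u)$ onto the closed disc implies that the unitary group is contractible in the strong topology. Thus Theorem~\ref{thompson} contains, for separable preduals, Jekel's theorem \cite{Jekel} for II$_1$ factors, the McDuff case of which is due to Popa and Takesaki \cite{PT}.

We end with some comments on the proof. The convex set $C(x,y)$ was used in \cite{DFHS}, where solutions are obtained for special masas by showing that extreme points of such sets are projections. We do not examine the extreme points of $C(x,y)$. Instead, we increase a strictly convex functional by perturbations which are weakly small. This scheme comes from convex integration \cite{Gromov} and from the Baire category method for differential inclusions \cite{DP}; for commutative selection theorems of Lyapunov type, see \cite{Fr,BC}. Popa's intertwining criterion supplies perturbations which almost preserve the expectation. The main difficulty is to restore the expectation exactly without losing majorisation, since $x$ may satisfy infinitely many of the majorisation inequalities with equality. This is done in Proposition~\ref{correction}, which holds for every inclusion.

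\section{Preliminaries}\label{prelim}

We refer to \cite{DPS,Hiai} for noncommutative integration and majorisation. The spectral projection of $z\in L_1(\cM)_h$ corresponding to a Borel set $J$ is denoted by $1_J(z)$, and
$$\lambda(t;z)=\inf\{s\in\mathbb R:\tau(1_{(s,\infty)}(z))\le t\},\qquad 0<t<1.$$
For $z\in L_1(\cM)$, we put $\mu(z)=\lambda(|z|)$. For $y,y'\in\cD$, we write $y'\prec\prec y$ if $\int_0^sy'\le\int_0^sy$ for all $s\in(0,1]$, and $y'\prec y$ if in addition equality holds at $s=1$. Notation introduced for operators is also applied to elements of $\cD$, with the Lebesgue integral as the trace. We have
\begin{equation}\label{kyfan}
\|\lambda(z)-\lambda(z')\|_1\le\|z-z'\|_1,\qquad \lambda(z+z')\prec\lambda(z)+\lambda(z').
\end{equation}
The quantity
$$\varphi_z(s)=\tau((z-s)_+)=\max\{\tau((z-s)a):a\in\cM,\ 0\le a\le1\}$$
is continuous in $s$, and is convex and $1$-Lipschitz in $z$. An operator $z$ belongs to $\Omega(y)$ if and only if $\tau(z)=\int_0^1y$ and $\varphi_z\le\varphi_y$. The set $\Omega(y)$ is convex and weakly compact, and it is invariant under positive unital trace-preserving maps.

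If $\cM$ is atomless, then every $z\in L_1(\cM)_h$ can be written as $z=\int_0^1\lambda(s;z)\,de_s$, where $(e_s)$ is an increasing family of projections with $\tau(e_s)=s$. Replacing $\lambda(z)$ by $y$ in this integral gives
\begin{equation}\label{distorbit}
\dist(z,\cO(y))=\|\lambda(z)-y\|_1 .
\end{equation}

For $R>0$, put $T_R(z)=\tau((|z|-R)_+)$. This is the $L_1$-distance from $z$ to the ball of radius $R$ in $\cM$. A set is \emph{uniformly integrable} if $T_R\to0$ uniformly on it as $R\to\infty$. Since $T_R\le T_R(y)$ on $\Omega(y)$, the union of the sets $\Omega(y)$ over a compact set of functions $y$ is uniformly integrable. For $a\in\cM$, we have
\begin{equation}\label{ui}
\|az\|_1\le R\|a\|_2+\|a\|_\infty T_R(z).
\end{equation}
Consequently, if $(w_n)$ is uniformly integrable and $(b_n)$ is bounded in $\cM$ and $\|\cdot\|_2$-convergent, then
\begin{equation}\label{weak}
\rho(w_n)\to0\quad\Longrightarrow\quad\tau(b_nw_n)\to0 .
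\end{equation}

For $z,z'\in L_1(\cM)_h$, there is a probability measure $\nu$ on $\mathbb R^2$ with
\begin{equation}\label{nu}
\nu(J\times J')=\tau(1_J(z)1_{J'}(z')).
\end{equation}
If $g:\mathbb R\to[-1,1]$ is increasing and $1$-Lipschitz, then integration against $\nu$ gives
\begin{equation}\label{holder}
\|g(z)-g(z')\|_2^2\le\tau\big((g(z)-g(z'))(z-z')\big)\le2\|z-z'\|_1 .
\end{equation}
It follows that $\|1_J(x_n)-1_J(x)\|_2\to0$ whenever $x_n\to x$ and the endpoints of the interval $J$ are not eigenvalues of $x$.

The algebra $\cM$ is \emph{diffuse over} $\cN$ if there do not exist projections $p\in\cM$ and $q\in\cN$, a normal unital $*$-homomorphism $\vartheta:p\cM p\to q\cN q$ and a non-zero partial isometry $v\in q\cM p$ such that $\vartheta(a)v=va$ for all $a\in p\cM p$. In that case, by \cite[Theorem 2.1 and Corollary 2.3]{Popa}, for every non-zero projection $e\in\cM$ there are unitaries $u_n$ of $e\cM e$ with
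\begin{equation}\label{popa}
\|E(au_nb)\|_2\to0,\qquad a,b\in\cM .
\end{equation}
In particular, $\cM$ is then atomless.

We need the following facts from topology. Here $X$ is a separable metric space.
\begin{enumerate}[(T1)]
\item (Michael \cite{Michael}.) A lower semicontinuous map from $X$ to the non-empty closed convex subsets of a Banach space has a continuous selection. Every continuous selection over a closed subset extends to one over $X$.
\item Suppose that a property of pairs $(t,\delta)\in X\times(0,\infty)$ persists when $\delta$ decreases, and that each point has a neighbourhood on which it holds with some constant $\delta$. Then it holds for all pairs $(t,\delta(t))$, for some continuous function $\delta>0$. This follows by a partition of unity.
\item (Morita \cite{Morita}.) Every open cover of $X$ has a countable open refinement in which each member meets only finitely many others. The nerve of such a cover is a countable locally finite simplicial complex.
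\item (Toru\'nczyk \cite{Tor}.) Let $F$ be a separable, completely metrisable absolute retract, and let $Q$ be the Hilbert cube. Suppose that, for every open cover $\cU$ of $F$ and all continuous maps $f_n:Q\to F$, $n\ge1$, there are continuous maps $f_n':Q\to F$, with $f'_n$ $\cU$-close to $f_n$, whose images form a discrete family in $F$. Then $F$ is homeomorphic to $\ell_2$.
\end{enumerate}

\section{Some technical results}

From now on, $\psi(s)=\sqrt{1+s^2}$ and $g=\psi'$. For $z,z'\in L_1(\cM)_h$, put
$$\Phi(z)=\tau(\psi(z)),\qquad B(z',z)=\Phi(z')-\Phi(z)-\tau\big(g(z)(z'-z)\big).$$
The first assertion below is a form of Klein's inequality. The third is a Kadec--Klee property (compare \cite{CDS}).

\begin{lem}\label{klein}
\begin{enumerate}[{\rm (i)}]
\item We have $B(z',z)\ge0$ and, for every $R>0$,
$$\|z'-z\|_1\le\big(2(1+R^2)^{3/2}B(z',z)\big)^{1/2}+T_R(z)+T_R(z').$$
In particular, $\Phi$ is convex and $1$-Lipschitz.
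\item If $z\in\Omega(y)$, then $\Phi(z)\le\Phi(y)$, with equality if and only if $z\in\cO(y)$.
\item Suppose that $y_n\to y$, $z_n\in\Omega(y_n)$ and $\rho(z_n-z)\to0$. Then $\liminf\Phi(z_n)\ge\Phi(z)$. If moreover $z\in\cO(y)$, then $\|z_n-z\|_1\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be the nearest point map of $\mathbb R$ onto $[-R,R]$. Since $\psi''(s)=(1+s^2)^{-3/2}$, we have
$$\psi(s')-\psi(s)-g(s)(s'-s)\ge\tfrac12(1+R^2)^{-3/2}(\kappa(s')-\kappa(s))^2 .$$
Integrating against the measure \eqref{nu}, we get $\|\kappa(z')-\kappa(z)\|_2^2\le2(1+R^2)^{3/2}B(z',z)$. This gives (i).

The identity $\psi(u)=-u+\int\psi''(s)(u-s)_+\,ds$ shows that
$$\Phi(y)-\Phi(z)=\int\psi''(s)(\varphi_y(s)-\varphi_z(s))\,ds,\qquad z\in\Omega(y).$$
Since $\varphi_z$ determines $\lambda(z)$, assertion (ii) follows.

In (iii), we have $\tau(g(z)(z_n-z))\to0$ by \eqref{weak}. Hence $\Phi(z_n)=\Phi(z)+B(z_n,z)+o(1)$, which proves the first claim. If $z\in\cO(y)$, then $\Phi(z_n)\le\Phi(y_n)\to\Phi(z)$. Thus $B(z_n,z)\to0$, and (i) and uniform integrability complete the proof.
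\end{proof}

Let $\cT$ be the locally convex topology on $L_1(\cM)$ defined by the seminorms $z\mapsto\|E(azb)\|_1$, $a,b\in\cM$. It lies between the weak topology and the norm topology.

\begin{lem}\label{density}
If $\cM$ is diffuse over $\cN$, then $\cO(y)$ is $\cT$-dense in $\Omega(y)$ for every $y\in\cD$.
\end{lem}

\begin{proof}
Let $p\in\cM$ be a projection. We first show that the subprojections of $p$ are $\cT$-dense in $[0,p]=\{a\in\cM:0\le a\le p\}$. Let $U$ be a non-empty relatively $\cT$-open subset of $[0,p]$, and let $0<\varepsilon<\frac12$. Choose $a\in U$ with
$$\|a\|_2^2>\sup_{a'\in U}\|a'\|_2^2-\varepsilon^3,$$
and put $e=1_{[\varepsilon,1-\varepsilon]}(a)$. Taking real or imaginary parts in \eqref{popa}, we find self-adjoint contractions $b_n\in e\cM e$ which tend to $0$ in $\cT$ and satisfy $\|b_n\|_2^2\ge\tau(e)/2$. Then $a+\varepsilon b_n\in U$ for large $n$, and
$$\liminf\|a+\varepsilon b_n\|_2^2\ge\|a\|_2^2+\varepsilon^2\tau(e)/2 .$$
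Hence $\tau(e)\le2\varepsilon$, and so $\|a-1_{(1/2,1]}(a)\|_1\le3\varepsilon$. Since $U$ and $\varepsilon$ are arbitrary, the claim follows. By induction, for every probability vector $(\theta_j)_{j\le m}$, we can split $p$ into orthogonal projections which are arbitrarily $\cT$-close to the operators $\theta_jp$.

Now let $z=\int_0^1\lambda(s;z)\,de_s\in\Omega(y)$. Put $p_i=e_{i/m}-e_{(i-1)/m}$, and let $\xi_i$ and $\eta_i$ be the means of $\lambda(z)$ and of $y$ over $(\frac{i-1}m,\frac im)$. For large $m$, the operator $\sum_i\xi_ip_i$ is close to $z$ in norm, and the step function with values $\eta_i$ is close to $y$. The vector $\xi$ is majorised by $\eta$, so $\xi_i=\sum_j\theta_{ij}\eta_j$ for some doubly stochastic matrix $(\theta_{ij})$. Split each $p_i$ into projections $p_{ij}$ which are $\cT$-close to $\theta_{ij}p_i$. Then $w=\sum_{i,j}\eta_jp_{ij}$ is $\cT$-close to $\sum_i\xi_ip_i$. Moreover, $\tau(\sum_ip_{ij})$ is as close to $1/m$ as we wish, so that $\lambda(w)$ is close to $y$. It remains to apply \eqref{distorbit}.
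\end{proof}

In particular, if $\cM$ is diffuse over $\cN$, then $\Omega(y)$ is the closed convex hull of $\cO(y)$, and \eqref{distorbit} yields
\begin{equation}\label{lip}
\dist(z,\Omega(y'))\le\|y-y'\|_1,\qquad z\in\Omega(y).
\end{equation}

The next proposition makes no assumption on the inclusion $\cN\subset\cM$.

\begin{prop}\label{correction}
Let $(x_n,y_n)\to(x,y)$ in $\cS$, and let $z_n\in\Omega(y)$ satisfy $Ez_n\to x$. Then
$$\dist(z_n,C(x_n,y_n))\to0 .$$
\end{prop}

\begin{proof}
Put $G=\varphi_y-\varphi_x$ and $G_n=\varphi_{y_n}-\varphi_{x_n}$. These functions are continuous and non-negative, and $G_n\to G$ uniformly. By \eqref{ui}, there is an increasing function $\omega$ with $\omega(0+)=0$ such that, for all $n$ and all projections $p'\le p$,
\begin{equation}\label{omega}
\|p(z_n-x)p-p'(z_n-x)p'\|_1\le\omega(\tau(p-p')).
\end{equation}
For a projection $e\in\cN$ and $s\in\mathbb R$, we have
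\begin{equation}\label{basic}
\tau\big((z_n-s)_+e^\perp\big)+\tau\big((z_n-s)_-e\big)=\varphi_{z_n}(s)-\tau((z_n-s)e)\le\varphi_y(s)-\tau((Ez_n-s)e).
\end{equation}
For a closed interval $I$, let $\kappa_I$ denote the nearest point map of $\mathbb R$ onto $I$. Fix $\varepsilon>0$.

\smallskip
\emph{Step 1. Splitting at the zeros of $G$.}
Let $G(s)=0$, and let $e$ be either $1_{(s,\infty)}(x)$ or $1_{[s,\infty)}(x)$. The right-hand side of \eqref{basic} tends to $G(s)=0$. Since $\|pa\|_1^2\le\tau(a)\tau(pa)$ for $a\ge0$ and a projection $p$, we obtain
\begin{equation}\label{split}
e^\perp(z_n-s)_+\to0,\qquad e(z_n-s)_-\to0 .
\end{equation}
Hence $e(z_n-s)-(z_n-s)_+\to0$. Taking adjoints, we see that $ez_n-z_ne\to0$. Subtracting the relations for the two choices of $e$, we see that $1_{\{s\}}(x)(z_n-x)\to0$.

Choose a finite, possibly empty, set of zeros of $G$ such that each complementary interval $(a,b)$ is of one of the following kinds:
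\begin{enumerate}[(a)]
\item a component of $\{G>0\}$;
\item an interval of length at most $\varepsilon$;
\item a half-line $(a,\infty)$ with $\int(y-a)_+\le\varepsilon$, or a half-line $(-\infty,b)$ with $\int(y-b)_-\le\varepsilon$.
\end{enumerate}
To do this, divide a sufficiently large compact interval into closed cells of length at most $\varepsilon$, and take the first and the last zero in each cell that contains a zero.

For such an interval, put $P=1_{(a,b)}(x)$ and let $\bar I$ be the closure of $(a,b)$ in $\mathbb R$. By what we have just shown,
\begin{equation}\label{blocks}
z_n-x-\sum_PP(z_n-x)P\to0,\qquad P(z_n-\kappa_{\bar I}(z_n))\to0,
\end{equation}
where the second relation follows from \eqref{split}. The norm $\|P(\kappa_{\bar I}(z_n)-x)P\|_1$ is at most $\varepsilon\tau(P)$ in case (b) and at most $2\varepsilon$ in case (c). Therefore, if $\sum'$ denotes summation over the intervals of kind (a), then
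\begin{equation}\label{five}
\limsup_n\Big\|z_n-x-{\sum}'P(z_n-x)P\Big\|_1\le5\varepsilon .
\end{equation}

Fix an interval $(a,b)$ of kind (a) and $\varepsilon'>0$. We shall construct $d_n\in L_1(\cM)_h$, supported under $1_{(a,b)}(x_n)$, such that $Ed_n=0$ and
\begin{gather}
\limsup_n\|d_n-P(z_n-x)P\|_1\le\varepsilon',\label{goal1}\\
\varphi_{x_n+d_n}-\varphi_{x_n}\le G_n1_{(a,b)}\quad\text{for large }n.\label{goal2}
\end{gather}
This will complete the proof. Indeed, the operators $d_n$ belonging to different intervals are supported under orthogonal spectral projections of $x_n$. So the left-hand sides of \eqref{goal2} add up to $\varphi_{w_n}-\varphi_{x_n}$, where $w_n=x_n+\sum'd_n$. Thus $w_n\in C(x_n,y_n)$ for large $n$. By \eqref{five} and \eqref{goal1}, we have $\limsup\|w_n-z_n\|_1\le6\varepsilon$ if $\varepsilon'$ is small enough.

\smallskip
\emph{Step 2. Construction of $d_n$.}
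By \eqref{omega}, we can choose $\theta\in(0,1)$ and a compact interval $J\subset(a,b)$, whose endpoints are not eigenvalues of $x$, such that $f=1_J(x)$ satisfies
\begin{equation}\label{core}
\sup_n\|(1-\theta)f(z_n-x)f-P(z_n-x)P\|_1\le\varepsilon'/2 .
\end{equation}
Next choose $\eta>0$ so small that
$$J'=J+[-3\eta/\theta,3\eta/\theta]\subset(a,b),$$
and partition $J$ into intervals $J_1,\dots,J_l$ of length at most $\eta$. Pick $\xi_i\in J_i$ and put
$$f_n=1_J(x_n),\qquad \hat x_n=\sum_i\xi_i1_{J_i}(x_n).$$
Then $\|f_n-f\|_2\to0$ and $\|\hat x_n-x_nf_n\|_\infty\le\eta$.

The last parameter is a large number $R$ with $J'\subset[-R,R]$. Put $I_R=\bar I\cap[-R,R]$ and $v_n=f_n\kappa_{I_R}(z_n)f_n$. By \eqref{blocks}, we have $\limsup\|v_n-fz_nf\|_1\le T_R(y)$. Since $E(fz_nf)\to xf$ and $x_nf_n\to xf$, it follows that
$$\limsup_n\|Ev_n-x_nf_n\|_1\le T_R(y).$$
To turn this into an estimate in the operator norm, we discard a small projection of $\cN$. Put
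$$q_n=1_{[0,\eta]}(|Ev_n-x_nf_n|),\qquad h_n=\sum_i1_{J_i}(x_n)\wedge q_n .$$
The projection $h_n\le f_n$ belongs to $\cN$ and commutes with $\hat x_n$. Moreover,
\begin{equation}\label{hn}
\|h_n(Ev_n-\hat x_n)h_n\|_\infty\le2\eta,\qquad \limsup_n\tau(f_n-h_n)\le l\limsup_n\tau(q_n^\perp)\le lT_R(y)/\eta .
\end{equation}
Define
$$d_n=(1-\theta)h_n(v_n-Ev_n)h_n .$$
Clearly, $Ed_n=0$. The preceding estimates, together with \eqref{ui} and \eqref{omega}, give
\begin{equation}\label{sigma}
\sigma(R):=\limsup_n\|d_n-(1-\theta)f(z_n-x)f\|_1\to0\qquad\text{as }R\to\infty.
\end{equation}
Since $\theta$ and $J'$ do not depend on $R$, we may fix $R$ so that $\sigma(R)\le\varepsilon'/2$ and $\sigma(R)\le\frac\theta2\min_{J'}G$. Then \eqref{core} gives \eqref{goal1}.

\smallskip
\emph{Step 3. Proof of \eqref{goal2}.}
Write $\Delta_n=\varphi_{x_n+d_n}-\varphi_{x_n}$. Since $d_n$ is supported under $f_n$ and $\tau(d_n)=0$, we have, for either choice of sign,
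\begin{equation}\label{excess}
\Delta_n(s)=\tau\big(f_n(x_n+d_n-s)_\pm\big)-\tau\big(f_n(x_n-s)_\pm\big).
\end{equation}
In the algebra $f_n\cM f_n$, we have $x_nf_n+d_n=(1-\theta)u_n+\theta x_n'$, where
\begin{align*}
u_n&=h_nv_nh_n+(f_n-h_n)\hat x_n,\\
x_n'&=\hat x_n+\theta^{-1}\big(x_nf_n-\hat x_n-(1-\theta)h_n(Ev_n-\hat x_n)h_n\big).
\end{align*}
In this algebra, the spectrum of $u_n$ lies in $I_R$ and, by \eqref{hn}, that of $x_n'$ lies in $J'$. Hence the spectra of both $x_nf_n+d_n$ and $x_nf_n$ lie in
$$I=(1-\theta)I_R+\theta J',$$
which is a compact subinterval of $(a,b)$. By \eqref{excess}, $\Delta_n$ vanishes outside $I$. We claim that
\begin{equation}\label{claim}
\Delta_n\le(1-\theta/2)G+o(1)\quad\text{uniformly on }I.
\end{equation}
Since $\min_IG>0$ and $G_n\to G$ uniformly, this implies \eqref{goal2}.

Suppose first that $s\in J'$. The operator $\zeta_n=fz_nf+f^\perp E(z_n)f^\perp$ is the image of $z_n$ under a positive unital trace-preserving map, so it belongs to $\Omega(y)$. By \eqref{sigma},
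$$\|x_n+d_n-\theta x-(1-\theta)\zeta_n\|_1\le\sigma(R)+o(1).$$
Hence $\Delta_n(s)\le(1-\theta)G(s)+\sigma(R)+o(1)$, which gives \eqref{claim} on $J'$.

Suppose next that $s\in I$ lies to the right of $J'$. Then $x_n'$, $\hat x_n$ and $x_nf_n$ are at most $sf_n$. Using \eqref{excess}, convexity, and the inequality $\tau((hwh)_+)\le\tau(hw_+)$ for a projection $h$, we obtain
$$\Delta_n(s)\le(1-\theta)\tau\big((h_n(v_n-s)h_n)_+\big)\le(1-\theta)\tau\big(h_n(\kappa_{I_R}(z_n)-s)_+\big)\le(1-\theta)\tau\big(f_n(z_n-s)_+\big).$$
Apply \eqref{basic} with $e=1_{(s,\infty)}(x_n)$, noting that $f_n\le e^\perp$. It shows that the last trace is at most
$$\varphi_y(s)-\varphi_{x_n}(s)+\|Ez_n-x_n\|_1=G(s)+o(1),$$
uniformly in $s$. Finally, if $s\in I$ lies to the left of $J'$, then $f_n\le e$. The same argument applies with negative parts, using the second term on the left of \eqref{basic}. This proves \eqref{claim}.
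\end{proof}

\section{Proof of the main result}

In the next three statements, $\cM$ is diffuse over $\cN$, $X$ is a separable metric space, and $t\mapsto\pi(t)=(x(t),y(t))$ is a continuous map from $X$ to $\cS$. A \emph{section} is a continuous map $z:X\to L_1(\cM)_h$ with $z(t)\in C(\pi(t))$ for all $t$. Its \emph{defect} is the continuous function
$$D_z(t)=\Phi(y(t))-\Phi(z(t))\ge0 .$$
By Lemma~\ref{klein}, $D_z(t)=0$ if and only if $z(t)\in F(\pi(t))$. Inequalities between functions on $X$ are understood pointwise.

\begin{lem}\label{selection}
Every section over a closed subset of $X$ extends to a section over $X$. Moreover, for every continuous $\varepsilon>0$ there is a continuous $\delta>0$ with the following property. If $w:X\to L_1(\cM)_h$ is continuous and
$$\|Ew-x\|_1\le\delta,\qquad\dist(w,\Omega(y))\le\delta,$$
then there is a section $z$ with $\|z-w\|_1\le\varepsilon$.
\end{lem}

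\begin{proof}
Proposition~\ref{correction}, applied to a constant sequence $(z_n)$, shows that $t\mapsto C(\pi(t))$ is lower semicontinuous. So the first assertion follows from (T1).

If $t_n\to t$, $\|Ew_n-x(t_n)\|_1\to0$ and $\dist(w_n,\Omega(y(t_n)))\to0$, then $\dist(w_n,C(\pi(t_n)))\to0$ by \eqref{lip} and Proposition~\ref{correction}. Hence, by (T2), there is a continuous $\delta>0$ such that the two displayed inequalities at a point $t$ imply $\dist(w(t),C(\pi(t)))<\varepsilon(t)$. Now apply (T1) to the lower semicontinuous map which sends $t$ to the closure of $\{z\in C(\pi(t)):\|z-w(t)\|_1<\varepsilon(t)\}$.
\end{proof}

\begin{lem}\label{compact}
Let $X$ be compact, of finite covering dimension $d$. For every section $z$ and every number $\varepsilon\in(0,1)$, there is a section $z'$ with $\rho(z'-z)<\varepsilon$ and $D_{z'}<\varepsilon$.
\end{lem}

\begin{proof}
Put $\theta=\varepsilon/(4(d+1))$. Choose $R$ with $T_R(y(t))\le\theta/8$ for all $t$, and put
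$$c=\frac{\theta^2}{8(1+R^2)^{3/2}}<\frac\varepsilon2 .$$
We show that, for every section $z$ and every $\beta\in(0,c/4]$, there is a section $z'$ with
\begin{equation}\label{round}
\rho(z'-z)\le2\beta,\qquad \max_XD_{z'}\le\max\Big\{\max_XD_z-\frac c2,\ \frac{3\varepsilon}4\Big\}.
\end{equation}
Since $c$ depends neither on $z$ nor on $\beta$, finitely many applications of \eqref{round} with a small $\beta$ prove the lemma.

Let $\delta$ correspond to $\beta$ in Lemma~\ref{selection}, and let $0<\gamma\le\min\{\beta,\theta/16,\frac12\min_X\delta\}$. Cover $X$ by non-empty open sets $U_1,\dots,U_m$ on each of which $z$ and $y$ oscillate by less than $\gamma$, in such a way that each point lies in at most $d+1$ of them. Pick $t_i\in U_i$ and a subordinate partition of unity $(\chi_i)$.

Starting with $w_0=z$, we define successively
$$w_i=w_{i-1}+\chi_ib_i,\qquad b_i=z_i-z(t_i),$$
where $z_i\in\cO(y(t_i))$ is chosen so that
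$$\|Eb_i\|_1<\gamma,\qquad\rho(b_i)<\gamma,\qquad\sup_{t\in X}|\tau(g(w_{i-1}(t))b_i)|<\gamma .$$
This is possible by Lemma~\ref{density}. Indeed, by \eqref{weak}, \eqref{holder} and the compactness of $X$, the third condition holds as soon as $\rho(b_i)$ is small enough.

The operator $w_i(t)$ is within $\gamma$ of the convex combination
$$\Big(1-\sum_{j\le i}\chi_j(t)\Big)z(t)+\sum_{j\le i}\chi_j(t)z_j .$$
By \eqref{lip}, we get $\dist(w_i,\Omega(y))\le2\gamma$, and hence $T_R(w_i)\le\theta/4$. Also, $\|Ew_m-x\|_1\le\gamma$ and $\rho(w_m-z)\le\gamma$. Lemma~\ref{selection} gives a section $z'$ with $\|z'-w_m\|_1\le\beta$. It satisfies $\rho(z'-z)\le2\beta$ and
$$\Phi(z')\ge\Phi(w_m)-\beta\ge\Phi(z)-\frac c2+\sum_{i=1}^mB(w_i,w_{i-1}).$$

If $D_z(t)<\varepsilon/2$, it follows that $D_{z'}(t)\le3\varepsilon/4$. If $D_z(t)\ge\varepsilon/2$, choose $i$ with $\chi_i(t)\ge1/(d+1)$. Since $\Phi$ is $1$-Lipschitz,
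$$\|b_i\|_1\ge D_z(t_i)\ge\varepsilon/2-2\gamma\ge\varepsilon/4 .$$
Thus $\|w_i(t)-w_{i-1}(t)\|_1\ge\theta$, and Lemma~\ref{klein}(i) gives $B(w_i(t),w_{i-1}(t))\ge c$. Therefore $D_{z'}(t)\le D_z(t)-c/2$, which proves \eqref{round}.
\end{proof}

\begin{prop}\label{general}
For every section $z$ and every continuous $\varepsilon:X\to(0,\infty)$, there is a section $z'$ with $\rho(z'-z)<\varepsilon$ and $D_{z'}<\varepsilon$.
\end{prop}

\begin{proof}
\emph{Case 1. $X$ is a countable locally finite simplicial complex.}
Enumerate its closed simplices as $S_1,S_2,\dots$. Choose continuous functions $\chi_j:X\to[0,1]$, with $\chi_j=1$ on $S_j$, whose supports $K_j$ are compact and form a locally finite family. Starting with $z_0=z$, we construct sections $z_j$ such that
$$z_j=z_{j-1}\text{ outside }K_j,\qquad\rho(z_j-z)<\varepsilon\text{ on }X,\qquad D_{z_j}<\varepsilon\text{ on }S_1\cup\dots\cup S_j .$$
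Given $z_{j-1}$, Lemma~\ref{compact} provides sections $w_n$ over $K_j$ for which $D_{w_n}$ and $\rho(w_n-z_{j-1})$ tend to $0$ uniformly. By convexity,
$$z_{j,n}=z_{j-1}+\chi_j(w_n-z_{j-1})$$
is a section over $X$, and it equals $w_n$ on $S_j$. By \eqref{weak} and \eqref{holder}, $\tau(g(z_{j-1})(w_n-z_{j-1}))\to0$ uniformly on $K_j$. Since $B\ge0$, we get $D_{z_{j,n}}\le D_{z_{j-1}}+o(1)$ uniformly. Thus we may take $z_j=z_{j,n}$ for a large $n$. The sequence $(z_j)$ is locally eventually constant, and its limit is the required section.

\smallskip
\emph{Case 2. $X$ is arbitrary.}
Let $\delta\le\varepsilon/4$ correspond to $\varepsilon/4$ in Lemma~\ref{selection}. Take a cover $(U_i)$ as in (T3), so fine that
$$\|z(t)-z(t')\|_1+\|y(t)-y(t')\|_1<\delta(t),\qquad\delta(t')<2\delta(t),\qquad t,t'\in U_i .$$
Let $L$ be its nerve, and let $k:X\to L$ be the map given by a subordinate partition of unity. Pick $t_i\in U_i$. Let $z_L$, $y_L$ and $\delta_L$ be affine on each simplex of $L$, with values $z(t_i)$, $y(t_i)$ and $\delta(t_i)/2$ at the vertex $i$. By \eqref{kyfan}, $z_L$ is a section for the map $(Ez_L,y_L):L\to\cS$. Case~1 gives a section $z_L'$ with $\rho(z_L'-z_L)<\delta_L$ and defect less than $\delta_L$.

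Put $w=z_L'\circ k$. By the choice of the cover and \eqref{lip},
$$\|Ew-x\|_1\le\delta,\quad\dist(w,\Omega(y))\le\delta,\quad\rho(w-z)\le2\delta,\quad\Phi(y)-\Phi(w)\le2\delta .$$
Lemma~\ref{selection} gives a section $z'$ with $\|z'-w\|_1\le\varepsilon/4$, and this section has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hprinciple}]
``(1)$\Rightarrow$(3)''. We first work over $X\setminus X_0$. Put
$$\varepsilon_0(t)=\min\{1,\varepsilon(t),\dist(t,X_0)\}.$$
Given a section $z_k$ and a continuous $\varepsilon_k>0$, choose a continuous function $0<\varepsilon_{k+1}\le\varepsilon_k/2$ such that
\begin{equation}\label{lsc}
w\in\Omega(y(t)),\quad\rho(w-z_k(t))\le2\varepsilon_{k+1}(t)\quad\Longrightarrow\quad\Phi(w)\ge\Phi(z_k(t))-2^{-k}.
\end{equation}
Such a function exists by Lemma~\ref{klein}(iii) and (T2). Then use Proposition~\ref{general} to choose a section $z_{k+1}$ with $\rho(z_{k+1}-z_k)<\varepsilon_{k+1}$ and $D_{z_{k+1}}<2^{-k-1}$.

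Each set $C(\pi(t))$ is $\rho$-compact. Hence $z_k$ converges uniformly with respect to $\rho$ to a $\rho$-continuous map $z$ with $z(t)\in C(\pi(t))$. We have $\rho(z-z_k)<2\varepsilon_{k+1}$ for all $k$, and in particular $\rho(z-z_0)<\varepsilon_0$. By \eqref{lsc},
$$\Phi(z(t))\ge\Phi(y(t))-2^{1-k},\qquad k\ge1.$$
Thus $z(t)\in F(\pi(t))$.

Extend $z$ to $X$ by setting $z=z_0$ on $X_0$. By the choice of $\varepsilon_0$, the extension is $\rho$-continuous. Since $z(t)\in\cO(y(t))$ for every $t$, Lemma~\ref{klein}(iii) shows that it is continuous in norm.

``(3)$\Rightarrow$(2)''. Take $X$ to be a point and $X_0=\emptyset$.

``(2)$\Rightarrow$(1)''. Suppose that $\cM$ is not diffuse over $\cN$. Take $\vartheta$ and $v$ as in Section~\ref{prelim} and put $r=vv^*\ne0$. The range of $\vartheta$ commutes with $r$, and hence with $E(r)$. Every $a\in r\cM r$ can be written as $a=br$ with $b=\vartheta(v^*av)\in\cN$. Therefore,
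\begin{equation}\label{rigid}
\|Ea\|_2^2=\tau\big(b^*bE(r)^2\big)=\tau\big(a^*aE(r)\big),\qquad a\in r\cM r .
\end{equation}
Put $x=E(r)/2$ and $y=1_{(0,\tau(r)/2)}$, so that $r/2\in C(x,y)$. By (2), there are projections $e_n$ with $Ee_n=x$ which converge weakly to $r/2$. Then $\tau(e_nr^\perp)\to0$, and so $\|e_n-re_nr\|_2\to0$. Applying \eqref{rigid} to $re_nr$ and passing to the limit, we get $\frac14\|E(r)\|_2^2=\frac12\|E(r)\|_2^2$. This is impossible, since $E(r)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemma~\ref{selection}, the given map extends to a section over $X$. Now apply Theorem~\ref{hprinciple}(3).

(2) Apply (1) with $X=\cS$, with $\pi$ the identity, and with $X_0=\{\Pi(z)\}$ for a given $z\in L_1(\cM)_h$. We obtain a continuous right inverse of $\Pi$ whose range contains $z$. Since $z$ is arbitrary, $\Pi$ is also open.

(3) Suppose that $\lambda(x)=y$ and $z\in F(x,y)$. Since $g(x)\in\cN$, we have $B(z,x)=0$. Hence $z=x$ by Lemma~\ref{klein}(i).

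Suppose now that $\lambda(x)\ne y$, and write $F=F(x,y)$ and $C=C(x,y)$. The set $F$ is non-empty and closed in the separable Banach space $L_1(\cM)_h$. By (1) with $\pi$ constant, it is an absolute retract. By Lemma~\ref{klein}(iii), its topology is induced by $\rho$. We verify the condition in (T4), measuring all distances with $\rho$.

Let $\cU$ be an open cover of $F$, and let $f_n:Q\to F$ be continuous. For $w\in C$, let $\varepsilon(w)$ be the supremum of those $r\in[0,1]$ for which $\{z\in F:\rho(z-w)<r\}$ is contained in a member of $\cU$. The function $\varepsilon$ is $1$-Lipschitz on $C$ and positive on $F$. Let $K\ge1$ bound the diameter of $C$, and define
$$H:C\to C,\qquad H(w)=w+\frac{\varepsilon(w)}{4K}(x-w).$$
The $\rho$-compact set $H(C)$ does not meet $F$. Indeed, if $\varepsilon(w)=0$, then $H(w)=w\notin F$. If $\varepsilon(w)>0$, then $\Phi(H(w))<\Phi(y)$, because $\Phi$ is convex and $\Phi(x)<\Phi(y)$.

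The maps $H\circ f_n$ are continuous in norm. Using Theorem~\ref{hprinciple}(3), choose successively continuous maps $f_n':Q\to F$ such that
$$\rho(f_n'-H\circ f_n)<\min\{\tfrac14\,\varepsilon\circ f_n,\ \tfrac1n,\ r_n\},$$
where $r_1=1$ and, for $n>1$, $r_n>0$ is the distance from $H(C)$ to $\bigcup_{j<n}f_j'(Q)$. Then $\rho(f_n'-f_n)<\varepsilon\circ f_n$, so $f_n'$ is $\cU$-close to $f_n$. The compact sets $f_n'(Q)$ are pairwise disjoint, and they accumulate only at points of $H(C)$. Hence they form a discrete family in $F$. By (T4), $F$ is homeomorphic to $\ell_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thompson}]
Consider the inclusion $M_2(\cN)\subset M_2(\cM)$ with the normalised trace. For $z\in L_1(\cM)$ and $0\le y\in\cD$, put
$$\tilde z=\begin{pmatrix}0&z\\z^*&0\end{pmatrix},\qquad
\tilde y(s)=\begin{cases}y(2s),&0<s<\frac12,\\-y(2-2s),&\frac12<s<1.\end{cases}$$
The map $z\mapsto\tilde z$ is a real-linear isometry onto a closed subspace $V$ of $L_1(M_2(\cM))_h$, and it commutes with the expectations. We have $\lambda(\tilde z)=\tilde y$ if and only if $\mu(z)=y$, and $\lambda(\tilde z)\prec\tilde y$ if and only if $\mu(z)\prec\prec y$.

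The proofs of Theorem~\ref{main} and of the implication (1)$\Rightarrow$(3) in Theorem~\ref{hprinciple} produce new operators only by means of Lemma~\ref{density}, Proposition~\ref{correction}, Michael's theorem, real-linear combinations and weak limits. They therefore apply to the sets $C(\tilde x,\tilde y)\cap V$ and $F(\tilde x,\tilde y)\cap V$, once we check that the first two results hold within $V$.

Let $j=\operatorname{diag}(1,-1)$. The map $w\mapsto\frac12(w-jwj)$ is a contractive projection onto $V$. Since $\Omega(\tilde y)=-\Omega(\tilde y)$, it maps each set $C(\tilde x,\tilde y)$ into itself. Hence Proposition~\ref{correction} holds within $V$.

For Lemma~\ref{density}, let $\mu(z)\prec\prec y$, and write $z=u|z|$ with $u$ unitary. Choose $c\in[0,1]$ such that
$$\int_0^cy-\int_c^1y=\tau(|z|),$$
and let $y'$ be the decreasing rearrangement of $y1_{(0,c)}-y1_{(c,1)}$. The integral $\int_0^sy'$ equals $\int_0^sy$ for $s\le c$, and it is at least $\tau(|z|)$ for $s\ge c$. Thus $|z|\in\Omega(y')$. By Lemma~\ref{density}, $|z|$ is a $\cT$-limit of operators $h\in\cO(y')$. Then $z$ is a $\cT$-limit of the operators $uh$, and $\mu(uh)=y$. This proves Lemma~\ref{density} within $V$. Since $M_2(\cM)$ is also diffuse over $M_2(\cN)$, inequality \eqref{lip} remains available, and the proof is complete.
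\end{proof}

\end{document}
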